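# A short proof of the Leoni–Tice theorem on viscous traveling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leoni and Tice proved that, at every nonzero speed, small traveling forces and stresses generate a locally unique solitary traveling wave of the free boundary incompressible Navier–Stokes equations. We give a short, self-contained proof in the same function spaces. After a frequency cutoff, the linearized kinematic condition eliminates the free surface, and gravity and capillarity become a skew-symmetric boundary term. One application of the Lax–Milgram lemma then solves the linearized problem, with bounds independent of the cutoff.

## 1. Introduction

### 1.1. The problem

Fix $n\ge2$, a depth $b>0$ and a surface tension $\sigma\ge0$. Write $x=(x',x_n)$ and $\Omega=\mathbb R^{n-1}\times(0,b)$. We identify $\Sigma=\{x_n=b\}$ with $\mathbb R^{n-1}$, and also regard functions of $x'$ as functions of $x$. For $\eta:\Sigma\to(-b,\infty)$ put
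$$\Omega_\eta=\{0<x_n<b+\eta(x')\},\qquad \mathcal N=e_n-\nabla\eta,\qquad \mathcal H(\eta)=\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}.$$
Let $\mathbb Dv=\nabla v+\nabla v^{T}$ and $S(P,v)=PI-\mathbb Dv$, so that $\operatorname{div}S(P,v)=\nabla P-\Delta v-\nabla\operatorname{div}v$. A traveling wave of velocity $\gamma e_1$ is a solution of
$$
\begin{cases}
(v-\gamma e_1)\cdot\nabla v+\operatorname{div}S(P,v)=\mathcal F+F,\quad \operatorname{div}v=0&\text{in }\Omega_\eta,\\
S(P,v)\mathcal N=(\eta-\sigma\mathcal H(\eta))\mathcal N+(\mathcal T+T)\mathcal N,\quad v\cdot\mathcal N+\gamma\partial_1\eta=0&\text{at }x_n=b+\eta,\\
v=0&\text{at }x_n=0.
\end{cases}\tag{1}
$$
The data are two symmetric matrix fields and two vector fields:
$$\mathbf d=(\mathcal T,T,\mathcal F,F)\in\mathcal D^s:=H^{s+2}(\mathbb R^n)\times H^{s+1/2}(\Sigma)\times H^{s+1}(\mathbb R^n)\times H^s(\Sigma).$$

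Let $J=1+\eta/b$. The map $\Theta_\eta(x)=(x',Jx_n)$ sends $\Omega$ onto $\Omega_\eta$ and pulls the derivatives $\partial_i$ back to
$$\partial_i^\eta=\partial_i-\frac{x_n\partial_i\eta}{b}J^{-1}\partial_n\quad(i<n),\qquad \partial_n^\eta=J^{-1}\partial_n .$$
A subscript $\eta$ on a differential operator means that each $\partial_i$ is replaced by $\partial_i^\eta$. For $u=v\circ\Theta_\eta$, $p=P\circ\Theta_\eta$ and $q=p-\eta$, system (1) becomes
$$
\begin{cases}
(u-\gamma e_1)\cdot\nabla_\eta u+\operatorname{div}_\eta S_\eta(q,u)+\nabla\eta=\mathcal F\circ\Theta_\eta+F,\quad \operatorname{div}_\eta u=0&\text{in }\Omega,\\
S_\eta(q,u)\mathcal N+\sigma\mathcal H(\eta)\mathcal N=(\mathcal T\circ\Theta_\eta+T)\mathcal N,\quad u\cdot\mathcal N+\gamma\partial_1\eta=0&\text{on }\Sigma,\\
u=0&\text{at }x_n=0.
\end{cases}\tag{2}
$$

A hat denotes the unitary Fourier transform in $x'$. The horizontal Fourier multipliers $|D|$ and $\Lambda$ have symbols $|\xi|$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\|h\|_{\dot H^{-1}}=\||\xi|^{-1}\hat h\|_{L^2}$. For $r\ge1$, let $X^r$ be the space of real tempered distributions $\eta$ on $\Sigma$ with $\hat\eta\in L^1_{\rm loc}$ and
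$$\|\eta\|_{X^r}^2:=\|\partial_1\eta\|_{\dot H^{-1}}^2+\|\nabla\eta\|_{H^{r-1}}^2=\int\omega\,|\hat\eta|^2<\infty,\qquad \omega=\frac{\xi_1^2}{|\xi|^2}+|\xi|^2\langle\xi\rangle^{2r-2}.$$
Let ${}_0H^j$ denote the $H^j$ vector fields that vanish at $x_n=0$. The unknown $U=(u,q,\eta)$ lies in
$$\mathcal X^s={}_0H^{s+2}(\Omega)\times H^{s+1}(\Omega)\times X^{s+5/2}.$$
Under $p=q+\eta$, this is the space of [LT] with an equivalent norm. Indeed, their weight is comparable to $\omega$, and their additional term $\|p\|_{H^{s+1}(\Omega)+X^{s+1}}$ is dominated by the others.

**Theorem.** *Assume $\sigma>0$ and $n\ge2$, or $\sigma=0$ and $n=2$. Let $s>n/2$ be an integer and let $\ell$ be the largest integer less than $s-n/2$. There are an open ball $\mathcal O\subset\mathcal X^s$ about $0$ and an open set $\mathcal U\subset(\mathbb R\setminus\{0\})\times\mathcal D^s$ containing $(\mathbb R\setminus\{0\})\times\{0\}$ with the following properties.*

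**(a)** *For $U\in\mathcal O$, the functions $u,p,\eta$ are of class $C_b^{2+\ell},C_b^{1+\ell},C_b^{3+\ell}$ respectively. They and their derivatives up to these orders tend to $0$ as $|x'|\to\infty$. Moreover $|\eta|\le b/2$, and $\Theta_\eta:\overline\Omega\to\overline{\Omega_\eta}$ is a bi-Lipschitz $C^{3+\ell}$ diffeomorphism.*

**(b)** *For each $(\gamma,\mathbf d)\in\mathcal U$, system (2) has exactly one solution $U\in\mathcal O$. It is a classical solution.*

**(c)** *The map $\mathcal U\ni(\gamma,\mathbf d)\mapsto U\in\mathcal X^s$ is $C^1$ and locally Lipschitz.*

**(d)** *The functions $v=u\circ\Theta_\eta^{-1}$ and $P=p\circ\Theta_\eta^{-1}$ solve (1) classically, with $v\in{}_0H^{s+2}(\Omega_\eta)\cap C_b^{2+\ell}$, $P\in C_b^{1+\ell}$ and $P-\eta\in H^{s+1}(\Omega_\eta)$.*

**(e)** *If $\gamma\ne0$ and $\mathbf d=0$, then the only solution of (1) with $\eta\in X^{s+5/2}$, $\inf\eta>-b$, $v\in{}_0H^{s+2}(\Omega_\eta)$ and $P-\eta\in H^{s+1}(\Omega_\eta)$ is zero.*

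Parts (a)–(d) are Theorems 1.1 and 1.3 of [LT]. Part (e) is their Theorem 1.2 with the smallness condition removed.

**Remark on $\ell$.** The arXiv text of [LT] has $\lfloor s-n/2\rfloor$ in place of $\ell$. The two agree for odd $n$. For even $n$ the printed exponent is one too large: since $\mathcal O$ is open, it would imply the false endpoint embedding ${}_0H^{s+2}(\Omega)\subset C_b^{s+2-n/2}$. It also fails for solutions. To see this, take $\mathbf d=(0,\tau I,0,0)$ with a small $\tau\in H^{s+1/2}(\Sigma)\setminus W^{s+1-n/2,\infty}$, and solve the stress condition for $\tau$. Our exponent is the one used in [ST1].

### 1.2. Earlier proofs and what is new

The main difficulty is to invert the linearization of (2). In [LT] this is done by:

1. solving the Stokes problem with prescribed stress;
2. characterizing the range of an overdetermined Stokes problem through its adjoint;
3. converting that characterization into a pseudodifferential equation for $\eta$;
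4. finding the asymptotics of its symbol at zero and at infinity from an explicit $4\times4$ ODE system.

Stevenson and Tice [ST1] simplified step 4, replacing the explicit computation by energy estimates, and kept steps 1–3. Koganemaru and Tice [KT] removed the special pressure space by working with $q=p-\eta$, as we do. The route through the overdetermined problem and its adjoint is still the one taken by Choi and Tice [CT] in 2026. Other methods treat slow three-dimensional waves with surface tension in different spaces [ST2], and compressible fluids [ST3].

**The new proof replaces all four steps by the single coercive equation (9) below.** It needs no separate Stokes theory, overdetermined problem, adjoint or symbol asymptotics. Its only constructions are two explicit vector fields. The nonlinear argument needs just one elementary fact about $X^r$, Lemma 1.

We also supply an argument for one point in (b). In [LT], $\mathcal O$ is a union over all speeds of neighborhoods given by the implicit function theorem, which yields uniqueness only in each neighborhood separately. Section 5 proves uniqueness in one ball for all speeds.

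The function spaces, the implicit function scheme, the flux identity (3) and the energy balance come from [LT]. Our elimination of $\eta$ is the traveling-wave analogue of a device used for the Laplace-transformed evolution problem; see Beale [B]. Estimating a boundary unknown by testing with divergence-free extensions follows ideas in [ST1, ST2, ST3]. Lemma 3 is a version of the standard "$\omega$-lemma"; compare [IKT, LT]. No result from these papers is used without proof.

## 2. Preliminaries

We use Plancherel's theorem, the Lax–Milgram lemma, the implicit function theorem in Banach spaces, and the usual Sobolev embedding, trace and interpolation theorems. We also use two classical inequalities.

* **Products.** For integers $0\le j\le r$ with $r>n/2$, we have $\|\varphi\psi\|_{H^j(\Omega)}\lesssim\|\varphi\|_{H^r(\Omega)}\|\psi\|_{H^j(\Omega)}$. For real $r>(n-1)/2$, the space $H^r(\Sigma)$ is an algebra.
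* **Korn.** We have $\|u\|_{H^1}\lesssim\|\mathbb Du\|_{L^2}$ on ${}_0H^1(\Omega)$. This is Korn's inequality for fields vanishing on one face of a cube, summed over cubes tiling $\Omega$.

Write $[g]=\int_0^b g\,dx_n$. For $u\in{}_0H^1(\Omega)$ and $\eta\in C^1_b$ with $\inf\eta>-b$, the product rule gives
$$J\operatorname{div}_\eta u=\operatorname{div}'(Ju')+\partial_n\big(u_n-b^{-1}x_n\,u\cdot\nabla\eta\big).$$
Integrating in $x_n$ gives the flux identity
$$u\cdot\mathcal N|_\Sigma-[J\operatorname{div}_\eta u]=-\operatorname{div}'[Ju'].\tag{3}$$
With $\eta=0$, this and the trace theorem give
$$\|u_n|_\Sigma\|_{H^{1/2}}+\|u_n|_\Sigma-[\operatorname{div}u]\|_{\dot H^{-1}}\lesssim\|u\|_{H^1}.\tag{4}$$

**Lemma 1.** *Split $\eta\in X^r$ as $\eta_{\rm lo}+\eta_{\rm hi}$, with Fourier supports in $|\xi|\le1$ and $|\xi|\ge1$. Then*
$$\|\hat\eta_{\rm lo}\|_{L^1}+\|\eta_{\rm hi}\|_{H^r}\lesssim\|\eta\|_{X^r}.$$
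*Consequently $X^r$ is complete, and every derivative of $\eta_{\rm lo}$, including $\eta_{\rm lo}$ itself, is $O(\|\eta\|_{X^r})$ and tends to $0$ at infinity.*

*Proof.* For $|\xi|\ge1$ we have $\omega\asymp\langle\xi\rangle^{2r}$. By Cauchy–Schwarz, it remains to show that $1/\omega$ is integrable on the unit ball. If $n=2$, then $1/\omega\le1$. If $n\ge3$, write $\xi=(\xi_1,\zeta)$. Then
$$\frac1\omega\le\frac{|\xi|^2}{\xi_1^2+|\xi|^4}\le1+\frac{|\zeta|^2}{\xi_1^2+|\zeta|^4},\qquad \int_{\mathbb R}\frac{|\zeta|^2\,d\xi_1}{\xi_1^2+|\zeta|^4}=\pi\quad(\zeta\neq0).$$
This proves the estimate. It also shows that $L^2(\omega\,d\xi)$ embeds in $L^1+L^2$, which gives completeness. The decay is the Riemann–Lebesgue lemma. ∎

## 3. The linear problem

For an integer $m\ge0$, let $\mathcal Y^m$ be the Banach space of $y=(f,g,h,k)$, with $f$ and $k$ vector valued, for which
$$\|y\|_{\mathcal Y^m}=\|f\|_{H^m(\Omega)}+\|g\|_{H^{m+1}(\Omega)}+\|h\|_{H^{m+3/2}(\Sigma)}+\|k\|_{H^{m+1/2}(\Sigma)}+\|h-[g]\|_{\dot H^{-1}}$$
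is finite. Define
$$L_\gamma(u,q,\eta)=\Big(\operatorname{div}S(q,u)-\gamma\partial_1u+\nabla\eta,\ \ \operatorname{div}u,\ \ u_n|_\Sigma+\gamma\partial_1\eta,\ \ S(q,u)e_n|_\Sigma+\sigma\Delta\eta\,e_n\Big).$$
By (4) and the definition of $X^r$, the map $L_\gamma:\mathcal X^m\to\mathcal Y^m$ is bounded.

**Proposition 2.** *If $\gamma\ne0$, and $\sigma>0$ or $n=2$, then $L_\gamma:\mathcal X^m\to\mathcal Y^m$ is an isomorphism.*

*Proof.* Let $\Pi_N$ be the Fourier projection onto $\{|\xi_1|\ge1/N,\ |\xi|\le N\}$. It preserves real functions, commutes with $L_\gamma$, and tends strongly to the identity on $\mathcal X^m$ and $\mathcal Y^m$ as $N\to\infty$. It suffices to show that
$$L_\gamma:\Pi_N\mathcal X^m\to\Pi_N\mathcal Y^m$$
is bijective, with inverse bounded independently of $N$. Indeed, letting $N\to\infty$ then shows that $L_\gamma$ is bounded below and has dense range.

From now on all functions lie in the range of $\Pi_N$, and implicit constants are independent of $N$. On this range $\partial_1$, $|D|$ and $\Lambda$ are bounded and invertible, and $\eta\in L^2$. Put
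$$H=\Pi_N\,{}_0H^1(\Omega),\qquad V=\{\varphi\in H:\operatorname{div}\varphi=0\}.$$
For functions on $\Sigma$, put
$$\|\beta\|_Z=\||D|^{-1}\Lambda^{3/2}\beta\|_{L^2}\asymp\|\beta\|_{H^{1/2}}+\|\beta\|_{\dot H^{-1}}.$$

**Step 1: two explicit fields.** For $g\in L^2(\Omega)$ set
$$z=\int_0^{x_n}e^{-(x_n-t)|D|}g(\cdot,t)\,dt,\qquad Rg=(-\nabla'|D|^{-1}z,\ z).$$
Then $z=0$ at $x_n=0$, and $\operatorname{div}Rg=|D|z+\partial_nz=g$. Squaring and integrating gives
$$\|g\|_{L^2}^2=\|\nabla z\|_{L^2}^2+\||D|^{1/2}z|_\Sigma\|_{L^2}^2.$$
By Poincaré's inequality in $x_n$, we conclude that
$$Rg\in H,\qquad\operatorname{div}Rg=g,\qquad\|Rg\|_{H^1}\lesssim\|g\|_{L^2}.\tag{5}$$

For $\beta\in L^2(\Sigma)$ set
$$\psi=(x_n/b)^2e^{-(b-x_n)\Lambda}\beta,\qquad E\beta=(\nabla'|D|^{-2}\partial_n\psi,\ \psi).$$
This field is divergence free and vanishes at $x_n=0$. For $j=0,1,2$ we have $|\partial_n^j\hat\psi|\lesssim\langle\xi\rangle^je^{-(b-x_n)\langle\xi\rangle}|\hat\beta|$, and hence $\int_0^b|\partial_n^j\hat\psi|^2dx_n\lesssim\langle\xi\rangle^{2j-1}|\hat\beta|^2$. Therefore
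$$E\beta\in V,\qquad(E\beta)_n|_\Sigma=\beta,\qquad\|E\beta\|_{H^1}\lesssim\|\beta\|_Z.\tag{6}$$

**Step 2: eliminating the surface.** Given $y=(f,g,h,k)$, put
$$a(u,\varphi)=\int_\Omega\Big(\tfrac12\mathbb Du:\mathbb D\varphi-\gamma\,\partial_1u\cdot\varphi\Big),\qquad\lambda(\varphi)=\int_\Omega f\cdot\varphi-\int_\Sigma k\cdot\varphi,$$
$$K=K(y)=\|\Lambda^{-1}f\|_{L^2}+\|g\|_{L^2}+\|h\|_{H^{1/2}}+\|k\|_{H^{-1/2}}+\|h-[g]\|_{\dot H^{-1}}.$$
Then $|\lambda(\varphi)|\lesssim K\|\varphi\|_{H^1}$. Call $(u,q,\eta)\in H\times L^2(\Omega)\times L^2(\Sigma)$ a *weak solution* if it satisfies the constraints $\operatorname{div}u=g$ and $u_n|_\Sigma+\gamma\partial_1\eta=h$, and
$$a(u,\varphi)+\int_\Omega\nabla\eta\cdot\varphi-\sigma\int_\Sigma\Delta\eta\,\varphi_n-\lambda(\varphi)=\int_\Omega q\operatorname{div}\varphi\qquad(\varphi\in H).\tag{7}$$
By integration by parts, every solution of $L_\gamma U=y$ is a weak solution. For $\varphi\in V$ we have $\int_\Omega\nabla\eta\cdot\varphi=\int_\Sigma\eta\varphi_n$, so (7) restricted to $V$ reads
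$$a(u,\varphi)+\int_\Sigma(\eta-\sigma\Delta\eta)\,\varphi_n=\lambda(\varphi)\qquad(\varphi\in V).\tag{8}$$

Let $w=Rg+E\big(h-(Rg)_n|_\Sigma\big)$. By (4)–(6),
$$\operatorname{div}w=g,\qquad w_n|_\Sigma=h,\qquad\|w\|_{H^1}\lesssim K.$$
The two constraints therefore say exactly that
$$u=w+u^0,\qquad u^0\in V,\qquad\eta=-(\gamma\partial_1)^{-1}u^0_n|_\Sigma.$$
With $B=(1+\sigma|D|^2)(\gamma\partial_1)^{-1}$, equation (8) becomes
$$\boxed{\ a(u^0,\varphi)-\int_\Sigma(Bu^0_n)\,\varphi_n=\lambda(\varphi)-a(w,\varphi)\qquad(\varphi\in V).\ }\tag{9}$$

Both $\partial_1$ and $B$ are skew-symmetric. So the left side is a bounded bilinear form on $V$ whose value on the diagonal is $\frac12\|\mathbb Du^0\|_{L^2}^2$. By Korn's inequality and Lax–Milgram, (9) has a unique solution, and
$$\|u^0\|_{H^1}+\|u\|_{H^1}\lesssim K.$$
The norm of $B$ depends on $N$, but it does not enter this estimate, which uses only the coercivity constant.

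**Step 3: the surface and the pressure.** Applying (4) to $u^0$ gives $\|\partial_1\eta\|_Z\lesssim K$. If $n=2$, this already says that $\|\eta\|_{H^{3/2}}\lesssim K$.

If $\sigma>0$, we also take $\varphi=E\beta$ in (8) and obtain
$$\Big|\int_\Sigma(\eta-\sigma\Delta\eta)\beta\Big|\lesssim K\|\beta\|_Z\quad\text{for all }\beta.$$
By duality,
$$\|\nabla\eta\|_{H^{1/2}}\asymp\||D|\Lambda^{-3/2}(1+\sigma|D|^2)\eta\|_{L^2}\lesssim K.$$
In either case $\|\eta\|_{X^{3/2}}\lesssim K$.

Thus the left side of (7) is a functional $\mu$ on $H$ of norm $\lesssim K$, and it vanishes on $V$. Define $q\in L^2(\Omega)$ by $\int_\Omega q\,\chi=\mu(R\chi)$ for all $\chi$. Since $\varphi-R\operatorname{div}\varphi\in V$,
$$\mu(\varphi)=\mu(R\operatorname{div}\varphi)=\int_\Omega q\operatorname{div}\varphi,$$
which is (7). Testing (7) with $R\chi$ shows that no other $q$ works. So there is exactly one weak solution, and
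$$\|u\|_{H^1}+\|q\|_{L^2}+\|\eta\|_{X^{3/2}}\lesssim K(y).\tag{10}$$

**Step 4: regularity.** Testing (7) with $\Lambda^{m+1}\varphi$ shows that $\Lambda^{m+1}(u,q,\eta)$ is the weak solution for $\Lambda^{m+1}y$. Since $\langle\xi\rangle^{m+1}|\xi|^{-1}\lesssim|\xi|^{-1}+\langle\xi\rangle^m$, we have $K(\Lambda^{m+1}y)\lesssim\|y\|_{\mathcal Y^m}$. Put
$$A_j=\|\Lambda^{m+1-j}u\|_{H^{j+1}}+\|\Lambda^{m+1-j}q\|_{H^j}\qquad(0\le j\le m+1).$$
Then (10) gives $A_0+\|\eta\|_{X^{m+5/2}}\lesssim\|y\|_{\mathcal Y^m}$.

Identity (7) is unchanged when $\varphi$ is replaced by $\Pi_N\varphi$, so it holds for every $\varphi\in{}_0H^1(\Omega)$. In particular the interior equations hold in distributions. They give
$$
\begin{aligned}
\partial_n^2u_n&=\partial_ng-\operatorname{div}'\partial_nu',\\
\partial_n^2u'&=\nabla'(q+\eta-g)-\Delta'u'-\gamma\partial_1u'-f',\\
\partial_nq&=\partial_n^2u_n+\Delta'u_n+\gamma\partial_1u_n+\partial_ng+f_n.
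\end{aligned}
$$
Using these in order, we get for $0\le j\le m$
$$A_{j+1}\lesssim A_j+\|\Lambda^{m-j}\partial_n^2u\|_{H^j}+\|\Lambda^{m-j}\partial_nq\|_{H^j}\lesssim A_j+\|y\|_{\mathcal Y^m}.$$
By induction, $U=(u,q,\eta)\in\mathcal X^m$ and $\|U\|_{\mathcal X^m}\lesssim\|y\|_{\mathcal Y^m}$. Integrating (7) by parts now gives the stress condition on $\Sigma$, so $L_\gamma U=y$. ∎

## 4. The nonlinear map

Fix an integer $m$ with $m+1>n/2$. We will use $m=s$ and $m=s-1$. The function $\eta_{\rm lo}$ has bounded derivatives of all orders, while $\eta_{\rm hi}$ and $\nabla\eta$ lie in $H^{m+1}(\Omega)$. Lemma 1 and the product estimate therefore give:

> **(M)** For $0\le j\le m+1$, multiplication by $\eta$, $x_n\eta$ or $x_n\partial_i\eta$ is a bounded operator on $H^j(\Omega)$, depending linearly and boundedly on $\eta\in X^{m+5/2}$.

Choose a ball $\mathcal B_m$ about $0$ in $X^{m+5/2}$ so small that, on it:

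* $|\eta|\le b/2$;
* the geometric series for $J^{-1}$ converges absolutely in $\mathcal L(H^j(\Omega))$ for $0\le j\le m+1$;
* the binomial series for $\nabla\eta\,(1+|\nabla\eta|^2)^{-1/2}$ converges absolutely in the algebra $H^{m+3/2}(\Sigma)$.

Then the following maps are smooth on $\mathcal B_m$:
$$\eta\mapsto\partial_i^\eta\in\mathcal L(H^{j+1}(\Omega),H^j(\Omega))\quad(0\le j\le m+1),\qquad\eta\mapsto\mathcal H(\eta)\in H^{m+1/2}(\Sigma).\tag{11}$$

For $U\in\mathcal X^m$ with $\eta\in\mathcal B_m$, define $\Phi_\gamma(U)=(f,g,h,k)$ by
$$
\begin{aligned}
f&=(u-\gamma e_1)\cdot\nabla_\eta u+\operatorname{div}_\eta S_\eta(q,u)+\nabla\eta,& g&=J\operatorname{div}_\eta u,\\
k&=S_\eta(q,u)|_\Sigma\,\mathcal N+\sigma\mathcal H(\eta)\mathcal N,& h&=u|_\Sigma\cdot\mathcal N+\gamma\partial_1\eta.
\end{aligned}
$$
Each component is built from the maps (11), traces and bounded products; note that $H^{m+1/2}(\Sigma)$ is an algebra. So each is a smooth function of $(\gamma,U)$ with values in the Sobolev space required by $\mathcal Y^m$. By (3), the remaining quantity
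$$h-[g]=\gamma\partial_1\eta-\operatorname{div}'[Ju']$$
is a continuous polynomial in $(\gamma,U)$ for the $\dot H^{-1}$ norm. Hence $(\gamma,U)\mapsto\Phi_\gamma(U)\in\mathcal Y^m$ is smooth. Clearly
$$\Phi_\gamma(0)=0,\qquad D\Phi_\gamma(0)=L_\gamma.$$

It remains to treat the forcing terms. Write $C_\eta\varphi=\varphi\circ\Theta_\eta$.

**Lemma 3.** *Let $0\le j\le m+1$. The map $(\varphi,\eta)\mapsto C_\eta\varphi\in H^j(\Omega)$ is continuous on $H^j(\mathbb R^n)\times\mathcal B_m$, with $\|C_\eta\varphi\|_{H^j}\lesssim\|\varphi\|_{H^j}$. It is $C^1$ on $H^{j+1}(\mathbb R^n)\times\mathcal B_m$.*

*Proof.* For $j=0$, the bound follows by a change of variables, since $J\ge1/2$. Continuity in $\eta$ holds for $\varphi\in C_c^\infty$, because convergence in $X^{m+5/2}$ implies uniform convergence. Joint continuity follows by density and the bound. Both assertions pass to higher $j$ by induction, using (M) and
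$$\partial_i(C_\eta\varphi)=C_\eta\partial_i\varphi+b^{-1}\partial_i(x_n\eta)\,C_\eta\partial_n\varphi.$$

For $\varphi\in C_c^\infty$, and then by density for $\varphi\in H^{j+1}$,
$$C_{\eta+\zeta}\varphi-C_\eta\varphi=b^{-1}x_n\zeta\int_0^1C_{\eta+t\zeta}\,\partial_n\varphi\,dt.$$
By (M) and the first part, the partial derivative in $\eta$ exists, equals $\zeta\mapsto b^{-1}x_n\zeta\,C_\eta\partial_n\varphi$, and is continuous in $(\varphi,\eta)$ in operator norm. The same formula shows that the partial derivative in $\varphi$, namely $C_\eta\in\mathcal L(H^{j+1},H^j)$, is Lipschitz in $\eta$. ∎

Apply Lemma 3 with $j=m$ to $\mathcal F$ and with $j=m+1$ to $\mathcal T$. It shows that
$$G(\mathbf d,\eta)=\big(C_\eta\mathcal F+F,\ 0,\ 0,\ (C_\eta\mathcal T|_\Sigma+T)\mathcal N\big)$$
is $C^1$ from $\mathcal D^m\times\mathcal B_m$ to $\mathcal Y^m$, with $\|G(\mathbf d,\eta)\|_{\mathcal Y^m}\lesssim\|\mathbf d\|_{\mathcal D^m}$. System (2) is the equation
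$$\Phi_\gamma(U)-G(\mathbf d,\eta)=0.\tag{12}$$
Since $G(0,\cdot)=0$, the derivative of the left side in $U$ at $\mathbf d=0$, $U=0$ is $L_\gamma$. Proposition 2 and the implicit function theorem give the following.

**Corollary 4.** *For each $\gamma_*\ne0$ there are $\rho_m>0$ and an open neighborhood $W_m$ of $(\gamma_*,0)$ in $(\mathbb R\setminus\{0\})\times\mathcal D^m$ such that, for $(\gamma,\mathbf d)\in W_m$, equation (12) has exactly one solution with $\|U\|_{\mathcal X^m}<\rho_m$. This solution is a $C^1$ function of $(\gamma,\mathbf d)$ and vanishes at $(\gamma_*,0)$.*

## 5. Proof of the theorem

Corollary 4 gives existence, but its uniqueness radius depends on $\gamma_*$. The energy balance will remove this dependence.

**Lemma 5.** *Let $(v,P,\eta)$ belong to the class in (e) and solve (1) with $\mathbf d\in\mathcal D^s$. Then*
$$\frac12\int_{\Omega_\eta}|\mathbb Dv|^2=\int_{\Omega_\eta}(\mathcal F+F)\cdot v-\int_{\mathbb R^{n-1}}\big((\mathcal T+T)\mathcal N\cdot v\big)\big|_{x_n=b+\eta}\,dx'.$$

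*Proof.* Write $\operatorname{div}S(P,v)=\operatorname{div}S(P-\eta,v)+\nabla\eta$. Multiply the momentum equation by $v$, integrate by parts, and use the boundary conditions. This gives the stated identity with three additional terms on the left:
$$\int_{\Omega_\eta}\operatorname{div}\Big(\tfrac12|v|^2(v-\gamma e_1)\Big)+\sigma\gamma\int_\Sigma\mathcal H(\eta)\,\partial_1\eta+\int_{\Omega_\eta}\nabla\eta\cdot v.$$

The first vanishes because the field is in $W^{1,1}$ and has zero normal component on both boundaries. Since $\nabla\eta\in H^1$, the second equals
$$-\sigma\gamma\int_\Sigma\partial_1\big(\sqrt{1+|\nabla\eta|^2}-1\big)=0.$$

For the third, let $M=\int_0^{b+\eta}v'\,dx_n=[Ju']\in L^2(\Sigma)$. By (3) and the kinematic condition, $\operatorname{div}'M=\gamma\partial_1\eta$. By Plancherel,
$$\int_{\Omega_\eta}\nabla\eta\cdot v=\int_\Sigma\nabla'\eta\cdot M=\int i\hat\eta\;\overline{\xi\cdot\hat M}\,d\xi=i\gamma\int\xi_1|\hat\eta|^2\,d\xi.$$
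This number is both real and purely imaginary, so it is zero. ∎

**Proof of (e).** Lemma 5 gives $\mathbb Dv=0$. So $v$ is affine, and it vanishes because it is in $L^2(\Omega_\eta)$. Then $\partial_1\eta=0$, and $\eta=0$ because $\eta$ decays at infinity. Finally $\nabla P=0$ and $P\in L^2$, so $P=0$.

**Choice of $\mathcal O$.** Take a ball $\mathcal O$ about $0$ in $\mathcal X^s$ so small that every $U\in\mathcal O$ satisfies $\eta\in\mathcal B_s\cap\mathcal B_{s-1}$ and
$$\|u\|_{H^1}\lesssim\|\mathbb D_\eta u\|_{L^2},\qquad\|U\|_{\mathcal X^{s-1}}\lesssim\|\Phi_1(U)\|_{\mathcal Y^{s-1}}.\tag{13}$$
The first inequality holds on a small ball by Korn's inequality, since $|\mathbb D_\eta u-\mathbb Du|\lesssim\|\eta\|_{C^1_b}|\nabla u|$. The second holds because, at level $m=s-1$, we have $\Phi_1(U)=L_1U+o(\|U\|)$ and $L_1$ is invertible. Only the speed $1$ enters this choice. All implicit constants below are independent of $\gamma$.

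**Proof of (a) and (d).** Lemma 1 and the Sobolev embedding give the regularity and decay in (a). The properties of $\Theta_\eta$ follow from $\frac12\le J\le\frac32$ and $\Theta_\eta^{-1}(x)=(x',x_n/J)$.

For any $U\in\mathcal O$, the chain rule gives $(\partial^\alpha v)\circ\Theta_\eta=(\partial^\eta)^\alpha u$. By (11) with $m=s$, this lies in $L^2$ for $|\alpha|\le s+2$. By (a), it is bounded and continuous for $|\alpha|\le2+\ell$. The same argument applies to $P-\eta=q\circ\Theta_\eta^{-1}$, with one derivative fewer. Thus (d) holds for every solution of (2) in $\mathcal O$.

**Proof of (b) and (c).** We first show that all solutions in $\mathcal O$ are small when the data are small. Let $U\in\mathcal O$ solve (2) with $\gamma\ne0$, and put $\varepsilon=\|\mathbf d\|_{\mathcal D^s}$. Lemma 5 and (13) give $\|u\|_{H^1}^2\lesssim\varepsilon\|u\|_{H^1}$. Since $u$ is bounded in $H^{s+2}$, interpolation yields
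$$\|u\|_{H^{s+1}}\lesssim\varepsilon^{1/(s+1)}.$$
The kinematic condition and (3) give $\gamma\partial_1\eta=-u|_\Sigma\cdot\mathcal N=\operatorname{div}'[Ju']$, so
$$\|\partial_1\eta\|_{H^{s+1/2}}+\|\partial_1\eta\|_{\dot H^{-1}}\lesssim|\gamma|^{-1}\|u\|_{H^{s+1}}.$$
Since $\Phi_\gamma$ is affine in $\gamma$, equation (12) can be written as
$$\Phi_1(U)=G(\mathbf d,\eta)+(1-\gamma)\big(-\partial_1^\eta u,\ 0,\ \partial_1\eta,\ 0\big).$$
The second inequality in (13) now gives
$$\|U\|_{\mathcal X^{s-1}}\le C\varepsilon+C|1-\gamma|\,(1+|\gamma|^{-1})\,\varepsilon^{1/(s+1)}.\tag{14}$$

Fix $\gamma_*\ne0$ and apply Corollary 4 with $m=s$ and with $m=s-1$. Choose an open neighborhood $W(\gamma_*)\subset W_s\cap W_{s-1}$ of $(\gamma_*,0)$ in $\mathbb R\times\mathcal D^s$ so small that, on it, the solution given at level $s$ lies in $\mathcal O$ and the right side of (14) is less than $\rho_{s-1}$.

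For $(\gamma,\mathbf d)\in W(\gamma_*)$ there is then a solution in $\mathcal O$, and it is classical by (a). Any two solutions in $\mathcal O$ coincide, by (14) and the uniqueness at level $s-1$.

Set $\mathcal U=\bigcup_{\gamma_*\ne0}W(\gamma_*)$. Then (b) holds. On each $W(\gamma_*)$ the solution map is the $C^1$ map of Corollary 4 with $m=s$. So it is $C^1$ on $\mathcal U$, and hence locally Lipschitz. This proves (c) and completes the proof of the theorem. ∎
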